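\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\ca}{\mathbf a}
\newcommand{\cx}{\mathbf x}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}[2]{\par\medskip\noindent{\bf #1}\ {\em #2}\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eod}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\begin{document}

\begin{center}
{\Large Determinants, centers and prime ideals}\\[3mm]
{\Large of dynamical quantum matrix algebras}
\end{center}
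\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Hadjiivanov, Isaev, Ogievetsky, Pyatov and Todorov attached a quantum determinant and a central element $\Delta$ to the algebra $\hat R(p)a_1a_2=a_1a_2\hat R$. We show that, for $n\times n$ matrices with $n\ge2$, $\Delta$ generates the center over the periodic functions of $p$ if and only if $q$ is not a root of unity. For such $q$ we find all prime ideals of the algebra, for rectangular matrices of any size and for every $SL(n)$-type dynamical $R$-matrix. The homogeneous primes are labeled by colored juggling patterns. The pattern determines the central elements of the factor algebra and the invertibility of $a$ over it. In the fully dynamical case $\Delta$ is one of $n$ determinants, which account for all normal elements.
\end{abstract}

\section*{Introduction}

Let $q$ be a nonzero complex number, $q^2\ne1$, with a fixed logarithm. Put $\la=q-q^{-1}$ and $[x]=(q^x-q^{-x})/\la$. Let $\F$ be the field of meromorphic functions of $p_1,\dots,p_n$, $\sum p_i=0$. Denote by $\tau_k$ its automorphism $p_i\mapsto p_i-\delta_{ik}+\frac1n$, and by $\K$ the subfield fixed by all $\tau_k$. The $SL(n)$-type dynamical $R$-matrices \cite{I,H} are
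\begin{equation}
\hat R(p)^{ij}_{kl}=\al_{ij}(p_{ij})\,\xi_{ij}\,\delta^i_l\delta^j_k+b_{ij}\,\delta^i_k\delta^j_l,\qquad
\xi_{ij}=q-b_{ij}=\frac{q^{1-p_{ij}}+[p_{ij}-1]\bt_{ij}}{q^{-p_{ij}}+[p_{ij}]\bt_{ij}} .
\end{equation}
Here $p_{ij}=p_i-p_j$, $\al_{ii}=\al_{ij}(p_{ij})\al_{ji}(p_{ji})=1$, $\bt_{ii}=0$, and for distinct indices
\begin{equation}\label{beta}
\bt_{ij}+\bt_{ji}=\la,\qquad \bt_{ij}\bt_{jk}\bt_{ki}+\bt_{ik}\bt_{kj}\bt_{ji}=0 .
\end{equation}
Let $\hat R^{\al\bt}_{\ga\nu}=q^{\delta_{\al\bt}}\delta^\al_\nu\delta^\bt_\ga+\la\theta_{\bt\al}\delta^\al_\ga\delta^\bt_\nu$ be the Drinfeld--Jimbo matrix on $\C^m\ot\C^m$, where $\theta_{\bt\al}$ is $1$ for $\bt>\al$ and $0$ otherwise. The {\em quantum matrix algebra} $\A$ is generated by $\F$ and the entries of an $n\times m$ matrix $a=(a^i_\al)$, with the relations
\begin{equation}\label{def}
\hat R(p)\,a_1a_2=a_1a_2\,\hat R,\qquad a^i_\al\, g=\tau_i(g)\,a^i_\al\quad(g\in\F).
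\end{equation}
It is graded by the degrees in each row and each column. Equivalently, the torus $H=(\C^\times)^{n+m}$ acts on it by rescaling rows and columns. The word {\em homogeneous} will refer to this grading.

\rem{Remark 1} The limit $\bt_{ij}=\infty$, which occurs in the WZNW model, is allowed; one then reads $q^{-x}+[x]\bt_{ij}$ as $[x]$. If $\al_{ij}=1$, one may also replace $\F$ throughout by the field of rational functions of the $q^{p_i}$.
\medskip

The main result of \cite{H} concerns the case $m=n$, $[n]!\ne0$. It provides a determinant $\det a$ which is normal (that is, $\A\det a=\det a\,\A$), a central multiple $\Delta$ of it, and a formula for $a^{-1}$ once $\det a$ is inverted. The reduction $\A/(\Delta-1)$ describes the chiral zero modes of the $SU(n)$ WZNW model. Its Fock representation was studied in \cite{F}, and the determinant of the monodromy matrix in \cite{FH}; see \cite{FHT} for a review. Koelink and van Norden \cite{KN} constructed minors and an almost central determinant when both $R$-matrices are dynamical. These works exhibit particular normal and central elements. To our knowledge, neither the full center nor the prime ideals of $\A$ have been found.

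For constant $R$-matrices much more is known. The primitive ideals of quantum $SL(n)$ were described by Hodges and Levasseur \cite{HL} and by Joseph \cite{J}. The homogeneous primes of quantum matrices were classified by Cauchon \cite{C}, and the dimensions of their strata were computed in \cite{BCL}. Cauchon's method starts from a presentation as an iterated Ore extension. The relations (\ref{def}) do not have this form when $b_{ij}b_{ji}\ne0$.

The constants $\bt_{ij}$ divide the rows of $a$ into an ordered sequence of {\em blocks} $I_1,\dots,I_r$, of sizes $n_1,\dots,n_r$ (Section 1). The fully dynamical case, which includes the WZNW model, is $r=1$, and the constant case is $r=n$. Let $\N=\{0,1,\dots\}$. We call {\em pattern} a set of rows $J$ together with a function $f(\al)=(d(\al);w(\al))$ of the column index, where $d(\al)\in\N^r$ and
\begin{equation}\label{pat}
w\in S_m,\qquad \sum_\al d_s(\al)=|J\cap I_s|\ \ (1\le s\le r),\qquad w(\al)\ge\al\ \text{ if }d(\al)=0 .
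\end{equation}
For $r=1$ the numbers $w(\al)+md(\al)-\al$ are the throws of a juggling pattern with $|J|$ balls and period $m$ \cite{BEGW}.

Let $q$ not be a root of unity. Our main result, valid for all $m$, $n$ and $\hat R(p)$, is that {\em the homogeneous prime ideals of $\A$ are in bijection with the patterns} (Proposition 4.1). All other primes come from central elements of the corresponding localized factor algebras, and the number of these elements is read off from the cycles of $w$ (Proposition 5.1). For $m=n$ this gives the following sharpened form of the result of \cite{H}.
\begin{enumerate}
\item The center of $\A$ is $\K[\Delta]$. If $n\ge2$, this fails at every root of unity.
\item The matrix $a$ is invertible over the fraction ring of $\A/P$ for exactly $(n!)^2/(n_1!\cdots n_r!)$ homogeneous primes $P$. The spectrum of $\A/(\Delta-1)$ is a union of that many tori over $\K$, of explicit dimensions.
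\item For $r=1$ there are $n$ determinants $\Delta_0=\Delta,\Delta_1,\dots,\Delta_{n-1}$. Every normal element is a product of these, of a central element and of a function of $p$. Inverting them makes $\A/(\Delta-1)$ simple.
\end{enumerate}
We do not determine the inclusions between the homogeneous primes, nor the full center at roots of unity.

Section 1 shows that $\A$ is a Noetherian domain and removes the condition $[n]!\neq0$ from the construction of $\Delta$ and $a^{-1}$. In Section 2 we attach a type to each homogeneous prime, adapting the way in which Knutson, Lam and Speyer \cite{KLS} attach a juggling pattern to an ordinary matrix. Section 3 introduces column moves, modeled on the bridges of total positivity \cite{P,L} and on Cauchon's deleting of derivations. The classification occupies Sections 4 and 5, and Section 6 applies it to square matrices. The patterns are counted in the Appendix.

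\section{Exchange relations, ordered monomials and the determinant}

In this Section $q$ may be a root of unity. We first bring $\hat R(p)$ to a convenient form. As in \cite[Corollary 5.1]{H}, choose meromorphic functions $\varphi_{ij}\ne0$ with $\varphi_{ij}(x+1)=\al_{ij}(x)\varphi_{ij}(x)$. Multiplying the $i$-th row of $a$ on the left by $\prod_{j>i}\varphi_{ij}(p_{ij})$ turns all $\al_{ij}$ into $1$, and we assume this done.

By (\ref{beta}), the relation ``$i=j$ or $\bt_{ij}\ne0$'' is a total preorder. Its classes, in increasing order, are the blocks $I_1,\dots,I_r$. We renumber the rows so that they are consecutive intervals. Inside a block (\ref{beta}) gives $-\bt_{ji}/\bt_{ij}=c_i/c_j$ with $c_i\in\C^\times$. Put $z_i=c_iq^{-2p_i}$, $z=\mathrm{diag}(z_i)$ and $\kappa=q^{-2/n}$. Then $b_{ii}=0$, and for $i\ne j$
\begin{equation}\label{b}
b_{ij}=\begin{cases}\la z_j/(z_j-z_i),& i,j\text{ in one block},\\ \la,& i\text{ in an earlier block},\\ 0,& i\text{ in a later block};\end{cases}
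\qquad\quad \tau_k(z_i)=\kappa q^{2\delta_{ik}}z_i .
\end{equation}

Write $T=\hat R(p)$, so that $T-T^{-1}=\la$. Let $\ca_\al$ be the columns of $a$, and let $\mathbf u\ot\mathbf v$ be the column with entries $u^iv^j$. The quadratic relations (\ref{def}) become
\begin{equation}\label{col}
T(\ca_\al\ot\ca_\al)=q\,\ca_\al\ot\ca_\al,\qquad T(\ca_\bt\ot\ca_\al)=\ca_\al\ot\ca_\bt\quad(\al<\bt),
\end{equation}
or, in components,
\begin{equation}\label{comp}
a^i_\al a^j_\al=a^j_\al a^i_\al,\qquad a^i_\al a^j_\bt=\xi_{ij}\,a^j_\bt a^i_\al+b_{ij}\,a^i_\bt a^j_\al\quad(\al<\bt).
\end{equation}

\st{Proposition 1.1}{The monomials in the $a^i_\al$, with factors ordered lexicographically by $(i,\al)$, form a basis of $\A$ over $\F$.}

\pf By (\ref{def}), the component of total degree $k$ is $(\F^n)^{\ot k}\ot_{\mathcal H_k}(\C^m)^{\ot k}$. The Hecke algebra $\mathcal H_k$ acts on the second factor through $\hat R$, and on the first, from the right, through the dynamical representation of \cite[Proposition 4.1]{H}.

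The basis vectors of the first factor are words in the row indices, and the words of a given content span a submodule. A generator of $\mathcal H_k$ multiplies a word by $q$ if the two letters concerned are equal. Otherwise it interchanges them with a nonzero coefficient, up to adding a multiple of the word itself. So the submodule is generated by its nondecreasing word, and is a quotient of the module induced from the character $q$ of a parabolic subalgebra. The two have the same dimension and hence coincide. Thus, as a vector space, $\A$ is the tensor product of $\F$ and of the $n$ algebras $a^i_\al a^i_\bt=qa^i_\bt a^i_\al$ ($\al<\bt$), one for each row. \eod

For $n$ columns put $[\mathbf u_1,\dots,\mathbf u_n]=\sum_{\pi\in S_n}\mathrm{sgn}(\pi)\,u_1^{\pi(1)}\cdots u_n^{\pi(n)}$, and for $m=n$ let $\det a=[\ca_1,\dots,\ca_n]$. Since $\xi_{ij}-b_{ji}=q^{-1}$ for $i\ne j$, antisymmetrizing (\ref{comp}) in $i,j$ gives
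\begin{equation}\label{alt}
[\ca_{\al_1},\dots,\ca_{\al_n}]=\begin{cases}(-q)^{\ell}\det a,&(\al_1,\dots,\al_n)\text{ a permutation of length }\ell,\\0&\text{otherwise.}\end{cases}
\end{equation}
The same holds for every square submatrix. By \cite[Proposition 5.1]{H}, $\det a$ is the determinant of \cite{H} when $[n]!\ne0$, and \cite[Proposition 5.2]{H} states that
\begin{equation}\label{norm}
\det a\cdot a^i_\al=\prod_{j\ne i}\xi_{ij}^{-1}\cdot a^i_\al\det a .
\end{equation}
Expand the difference of the two sides in ordered monomials. The coefficients are rational in $q$ and the $z_i/z_j$, with denominators made of the factors $q$ and $1-q^{2k}z_i/z_j$. They vanish for generic $q$, so (\ref{norm}) holds for all $q$. Consequently, as in \cite[Corollary 5.1]{H}, the element
\[
\Delta=U\det a,\qquad U=\prod_{i<j}(q^{-p_{ij}}+[p_{ij}]\bt_{ij})^{-1},
\]
is central.

\st{Proposition 1.2}{The algebra $\A$ is a Noetherian domain, and the determinants of all square submatrices of $a$ are nonzero. If $m=n$, then $\A/(\Delta)$ is a domain and $a$ is invertible over $\A[\Delta^{-1}]$.}

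\pf The ratios $z_i/z_{i+1}$, with $i,i+1$ in one block, are algebraically independent over $\C$. Let $O_0$ be the local ring at the origin of the polynomial ring which they generate. It is stable under the $\tau_k$ and contains $b_{ij}$ and $\xi_{ij}^{\pm1}$. The $O_0$-span $\A_0$ of the ordered monomials is therefore a subring.

Its reduction modulo the maximal ideal has the relations (\ref{comp}) with $b_{ij}=\la$, $b_{ji}=0$ for all $i<j$. This is the standard quantum matrix algebra, twisted by a bicharacter of the row degree, and our determinants reduce to its quantum minors up to powers of $q$. Over any field, this algebra and its quotient by the quantum determinant are Noetherian domains \cite{BG,GLn}. It follows that multiplication by $\det a$ is a split injection of $O_0$-modules in each degree, so $\A_0/(\det a)$ is free.

Hence each of the rings $\A$, $\A/(\Delta)$ has a homogeneous $\F$-basis $\{u_\mu\}$ with structure constants in $O_0$. Choose a valuation ring $O$ of $\F$ which dominates $O_0$. Over its residue field these constants define a Noetherian domain $\bar R$.

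Let $x=\sum u_\mu g_\mu$ and $y=\sum u_\nu h_\nu$ be nonzero and homogeneous. Then $xy=\sum u_\mu u_\nu g'_\mu h_\nu$, where $g\mapsto g'$ is the shift determined by the degree of $y$. Divide each of the families $(g'_\mu)$, $(h_\nu)$ by a member of least valuation. The sum then reduces to a product of nonzero elements of $\bar R$, so $xy\ne0$.

A homogeneous left ideal is a right $\F$-subspace. Its intersection with $\bigoplus u_\mu O$ reduces to a left ideal of $\bar R$ with the same dimension in each degree. So ascending chains of homogeneous left ideals stop, and the same is true on the right. Taking leading homogeneous components extends both conclusions to arbitrary elements and one-sided ideals.

Finally, expanding (\ref{alt}) along the last column gives a left inverse of $a$ over $\A[\Delta^{-1}]$. Over a Noetherian ring it is also a right inverse. \eod

\section{Linear relations between columns. The type of a prime ideal}

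For a homogeneous prime ideal $P$ let $Q_P$ be the Goldie ring of fractions of $\A/P$. It is simple Artinian, and $H$ acts on it. We do not yet know that it is a division ring, and use instead the following standard fact.

\st{Lemma 2.1}{A right ideal of $Q_P$ which is stable under left multiplication by $\A$ is $0$ or $Q_P$.}

\pf A regular element of $\A/P$ acts on it injectively, hence bijectively, since the length is finite. So the right ideal is two-sided. \eod

Let $a$ be any $n\times m$ matrix over a simple Artinian ring $Q\supset\F$. We regard $Q^m$ as a right module with basis $\epsilon_\ga$ and write $a^iv=\sum_\ga a^i_\ga v_\ga$. Order $\Omega_s=\N^{r-s}\times\{1,\dots,m\}$ lexicographically. Define submodules $L_s(\om)\subset Q^m$, $\om\in\Omega_s$, by descending induction on $s$:
\begin{align}
L_r(\bt)&=\{v:\ v_\ga=0\text{ for }\ga>\bt\},\notag\\
N_s(d,\om)&=\Big\{(c_0,\dots,c_d):\ c_l\in Q^m,\ c_d\in L_s(\om),\ \sum_l z_i^l\,a^ic_l=0\ \ (i\in I_s)\Big\},\label{N}\\
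L_{s-1}(d,\om)&=\{c_0:\ c\in N_s(d,\om)\}.\notag
\end{align}
Sequences are continued by zeros, so these families increase with their arguments. Each family $L_s$ exhausts $Q^m$. Indeed, let $W\subset Q^{I_s}$ be spanned by the $I_s$-parts of all $z^l\ca_\ga$, $l\ge0$. Then $zW\subset W$ has the same length as $W$, so $zW=W$, and every $c_0$ begins a relation as in (\ref{N}).

\st{Definition 2.1}{Let $F_\al=\{v:v_\ga=0\text{ for }\ga<\al\}$. The type of $a$ is the pair $(J,f)$, where $J$ is the set of nonzero rows and
\[
f(\al)=(d(\al);w(\al))=\min\{\om\in\Omega_0:\ v_\al\ne0\text{ for some }v\in L_0(\om)\cap F_\al\}.
\]
The type of $P$ is the type of the image of $a$ over $Q_P$.}

Since $L_0(0;\bt)=\{v\in L_r(\bt):av=0\}$, we always have
\begin{equation}\label{low}
f(\al)\ge(0;\al).
\end{equation}
The type does not change when $Q$ is replaced by a larger simple Artinian ring, because such an extension is faithfully flat.

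\rem{Remark 2.1} Let $r=1$ and let $Q$ be a division ring. Continue the columns by $\ca_{\ga+m}=z\ca_\ga$. Then $w(\al)+md(\al)$ is the least $\bt\ge\al$ such that $\ca_\al$ is a right linear combination of $\ca_{\al+1},\dots,\ca_\bt$. The construction of \cite{KLS} corresponds to $z=1$.
\medskip

The exchange relations produce new linear relations from old ones. Define operators on $Q_P^m$ by
\begin{align}
(X^j_\nu v)_\mu&=q^{\delta_{\mu\nu}}a^j_\nu v_\mu+\la\delta_{\mu\nu}\sum_{\ga>\nu}a^j_\ga v_\ga,\notag\\
(Y^j_\nu v)_\mu&=q^{-\delta_{\mu\nu}}a^j_\nu v_\mu-\la\delta_{\mu\nu}\sum_{\ga<\nu}a^j_\ga v_\ga .\label{Y}
\end{align}
Then $X^j_\nu v=Y^j_\nu v+\la\epsilon_\nu\,(a^jv)$. Applying both sides of (\ref{def}) to $\epsilon_\nu\ot v$ we get
\begin{equation}\label{aX}
\begin{aligned}
a^iX^j_\nu v&=\xi_{ij}\,a^j_\nu(a^iv)+b_{ij}\,a^i_\nu(a^jv),\\
a^iY^j_\nu v&=\xi_{ij}\,a^j_\nu(a^iv)+(b_{ij}-\la)\,a^i_\nu(a^jv).
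\end{aligned}
\end{equation}

\st{Lemma 2.2}{All the modules $L_s$, $N_s$ are stable under left multiplication by $\F$. Each $L_s(\om)$ is stable under $X^j_\nu$ for $j\in I_1\cup\dots\cup I_s$, and under $Y^j_\nu$ for the other $j$. Each $N_s(d,\om)$ is stable under $c\mapsto\tilde c$, where
\begin{equation}\label{tilde}
\kappa^{-l}\tilde c_l=\begin{cases}X^j_\nu c_l,& j\text{ in a block before }I_s,\\
Y^j_\nu c_l+\la\epsilon_\nu h_l,& j\in I_s,\\
Y^j_\nu c_l,& j\text{ in a block after }I_s,\end{cases}
\qquad h_l=\sum_{k\ge l}z_j^{k-l}a^jc_k .
\end{equation}}

\pf The first assertion follows from $a^ig=\tau_i(g)a^i$. The assertion about $L_r$ is clear. Assume the assertion about $L_s$, and let $c\in N_s(d,\om)$.

For $j\in I_s$ we have $h_0=0$ and $h_d=a^jc_d$, whence $\tilde c_0=Y^j_\nu c_0$ and $\tilde c_d=\kappa^dX^j_\nu c_d$. Thus $\tilde c_d\in L_s(\om)$ in all three cases. The assertions about $N_s$ and $L_{s-1}$ will both follow once we show that $\Sigma_i=\sum_lz_i^la^i\tilde c_l$ vanishes for $i\in I_s$.

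If $j\ne i$, then $\kappa z_ia^j_\nu=a^j_\nu z_i$. So the first terms on the right of (\ref{aX}) contribute $\xi_{ij}a^j_\nu\sum z_i^la^ic_l=0$ to $\Sigma_i$. If $j\notin I_s$, there are no other terms, by (\ref{b}).

Let $j\in I_s$. Put $\zeta=q^{-2}z_i$, so that $\kappa z_ia^i_\nu=a^i_\nu\zeta$, and put $S=\sum\zeta^lh_l$. From $a^jc_l=h_l-z_jh_{l+1}$ and $h_0=0$ we obtain $\sum\zeta^la^jc_l=(1-z_j/\zeta)S$. For $j\ne i$ we also have $(b_{ij}-\la)a^i_\nu=a^i_\nu\,\la\zeta/(z_j-\zeta)$. Therefore
\[
\Sigma_i=a^i_\nu\Big(\frac{\la\zeta}{z_j-\zeta}\Big(1-\frac{z_j}{\zeta}\Big)+\la\Big)S=0\quad(i\ne j),\qquad
\Sigma_j=a^j_\nu\big(q^{-1}(1-q^2)+\la\big)S=0 .
\]
\eod

\st{Lemma 2.3}{Let $P$ be a homogeneous prime of type $(J,f)$.

{\bf a)} The module $L_0(f(\al))\cap F_\al$ contains a vector with $v_\al=1$.

{\bf b)} The column $\ca_\al$ vanishes modulo $P$ if and only if $f(\al)=(0;\al)$.

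{\bf c)} All $a^i_\ga$ with $i\in I_1$, $\ga>\al$ lie in $P$ if and only if $d_1(\ga)=0$ for all $\ga>\al$.

{\bf d)} Let an automorphism $\theta$ of $\A$ preserve $\F$, multiply all $z_j$ by one complex number $\kappa'$, and rescale the rows and columns by complex numbers, the columns by $\eta=\mathrm{diag}(\eta_\ga)$. Then $c_l\mapsto\kappa'^{\,l}\eta\,\theta(c_l)$ maps the modules $N_s$ of $P$ onto those of $\theta(P)$. In particular, $P$ and $\theta(P)$ have the same type.}

\pf The operator $Y^j_\nu$ preserves $F_\al$ and multiplies the coordinate $v_\al$ of its elements by $q^{-\delta_{\al\nu}}a^j_\nu$. By Lemma 2.2, the coordinates $v_\al$ of the vectors in $L_0(f(\al))\cap F_\al$ form a right ideal to which Lemma 2.1 applies. This proves a), and b) follows. By a), $d_1(\ga)=0$ means that the $I_1$-part of $\ca_\ga$ is a right combination of the $I_1$-parts of the later columns. This gives c). For d), apply $\theta$ to (\ref{N}) and use descending induction on $s$. \eod

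\section{Column moves}

In Sections 3--5, $q$ is not a root of unity. We use two kinds of {\em moves}, each given by two columns $\al,\bt$, a diagonal matrix $\chi$ and a number $\iota$:
\begin{enumerate}
\item an {\em inner} move has $\bt=\al+1$, $\chi=1$, $\iota=0$;
\item a {\em cyclic} move has $\al>\bt=1$, $\iota=1$, $\chi_i=z_i^{-1}$ for $i\in I_1$ and $\chi_i=0$ otherwise. It is applied only to matrices with $a^i_\ga=0$ for $i\in I_1$, $\ga>\al$.
\end{enumerate}
A move with parameter $t$ relates two matrices $a$, $a'$ by
\begin{equation}\label{move}
\ca_\bt=\ca'_\bt+\cx\, t,\qquad \ca_\ga=\ca'_\ga\ \ (\ga\ne\bt),\qquad \cx=\chi\ca_\al .
\end{equation}
For $\om\in\Omega_0$ we write $\om\pm\iota$ for the result of adding $\pm\iota$ to the first coordinate. For an inner and for a cyclic move, respectively, put
\[
M(\om)=\{(v_\al,v_\bt):v\in L_0(\om)\cap F_\al\},\qquad
M(\om)=\{((c_0)_\al,(c_1)_1):c\in N_1(\om),\ c_0\in F_\al\}.
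\]

\st{Lemma 3.1}{Let $a$, $a'$ be matrices over a simple Artinian ring $Q\supset\F$, related by (\ref{move}).

{\bf a)} $M(\om)$ contains a pair with nonzero first entry if and only if $\om\ge f(\al)$. It contains a pair $(0,u')\ne0$ if and only if $\om\ge f(\bt)+\iota$.

{\bf b)} With primes referring to $a'$, we have $J'=J$, $f'(\ga)=f(\ga)$ for $\ga\ne\al,\bt$, and $M'(\om)=\{(u+tu',u'):(u,u')\in M(\om)\}$.}

\pf In a), only the second claim for a cyclic move needs a comment. A vector $c_0\in F_{\al+1}$ does not contribute to the equations of the first block, so it can be dropped from, or prefixed to, a relation.

The equality $J'=J$ is clear. For an inner move $av=a'(gv)$, where $gv=v+\epsilon_\al tv_\bt$. The map $g$ preserves the modules $L_r$, so $L'_s(\om)=gL_s(\om)$ for all $s$. For $\ga\ne\al,\bt$ it preserves $F_\ga$ and the coordinate $v_\ga$. It also preserves $F_\al$, and b) follows.

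For a cyclic move consider the sequences with $(c_0)_1=0$. On them the substitution $c_l\mapsto c_l+\epsilon_\al t(c_{l+1})_1$ transforms the equations of the first block for $a$ into those for $a'$, and leaves the last term unchanged. This gives the formula for $M'$, and $f'(\ga)=f(\ga)$ for $1<\ga<\al$. For $\ga>\al$, the value $f(\ga)$ has first coordinate $0$ and depends only on the later blocks, which have not changed. \eod

Put $\sigma_\ga=\kappa^{-\iota}q^{\delta_{\ga\bt}-\delta_{\ga\al}}$, and let $\sigma\in H$ multiply the column $\ga$ by $\sigma_\ga$.

\st{Lemma 3.2}{If $a$ obeys (\ref{def}) and the move applies to it, then $T(\cx\ot\cx)=q\,\cx\ot\cx$ and
\begin{equation}\label{x}
\sigma_\ga T(\cx\ot\ca_\ga)=\ca_\ga\ot\cx\ \ (\ga<\bt),\qquad
q^{\delta_{\ga\bt}}T(\ca_\ga\ot\cx)=\sigma_\ga\,\cx\ot\ca_\ga\ \ (\ga\ge\bt).
\end{equation}}

\pf For an inner move this is (\ref{col}). For a cyclic move let $W_1$, $W_2$ be the diagonal matrices with entries $\chi_i$ and $q^{-2\delta_{ij}}\chi_j$ in the position $ij$. Then $\cx\ot\ca_\ga=W_1(\ca_\al\ot\ca_\ga)$ and $\ca_\ga\ot\cx=\kappa^{-1}W_2(\ca_\ga\ot\ca_\al)$. The product $W_1W_2$ commutes with $T$, which gives the first claim.

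By (\ref{b}), $b_{ij}\chi_j+b_{ji}\chi_i=0$, and this is equivalent to $TW_2=W_1T^{-1}$. Hence $T(\ca_\ga\ot\cx)=\kappa^{-1}W_1T^{-1}(\ca_\ga\ot\ca_\al)$. By (\ref{col}),
\[
T^{-1}(\ca_\ga\ot\ca_\al)=q^{-\delta_{\ga\al}}\ca_\al\ot\ca_\ga-\la\theta_{\ga\al}\,\ca_\ga\ot\ca_\al ,
\]
and $W_1$ kills the last term because $\chi\ca_\ga=0$ for $\ga>\al$. \eod

Let $f$ be any function with values in $\Omega_0$ which obeys (\ref{low}). A move is {\em admissible} for $f$ if $f(\al)<f(\bt)+\iota$ and, in addition, $f(\al)>(0;\al)$ for an inner move, while $\al$ is the last index with $d_1(\al)>0$ for a cyclic one. We then set
\begin{equation}\label{star}
f^*(\al)=f(\bt)+\iota,\qquad f^*(\bt)=f(\al)-\iota,\qquad f^*(\ga)=f(\ga)\ \ (\ga\ne\al,\bt).
\end{equation}
This function again obeys (\ref{low}), and $(J,f^*)$ is a pattern if and only if $(J,f)$ is. By Lemma 2.3, the move applies to $a$ modulo any prime of either type.

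\st{Lemma 3.3}{Let a move be admissible for $f$. Let $P'$ be a homogeneous prime of type $(J,f^*)$ such that $B'=\A/P'$ is a domain, and let $a'$ be the image of $a$ in $B'$. Then (\ref{move}) defines a homomorphism from $\A$ to the skew polynomial ring $B'[t;\sigma]$, $tb=\sigma(b)t$. Its kernel $\Phi(P')\subset P'$ is a homogeneous completely prime ideal of type $(J,f)$.}

\pf Lemma 3.2 for $a'$ gives $T(\cx t\ot\ca'_\ga)=\ca'_\ga\ot\cx t$ for $\ga<\bt$, and $T(\ca'_\ga\ot\cx t)=\cx t\ot\ca'_\ga$ for $\ga>\bt$. It also shows that $T-q$ annihilates $\cx t\ot\cx t$ and
\[
\ca'_\bt\ot\cx t+\cx t\ot\ca'_\bt=(1+qT)(\ca'_\bt\ot\cx t).
\]
So (\ref{col}) holds for $a$. The homomorphism preserves degrees if $t$ is given the column degree $\epsilon_\bt-\epsilon_\al$. Its target is a Noetherian domain, and setting $t=0$ shows that $\Phi(P')\subset P'$.

We compute types over the division ring $Q$ of fractions of the target. By Lemma 3.1 a), $M'(\om)$ is $0$ for $\om<f(\al)$, then $0\oplus Q$ for $\om<f(\bt)+\iota$, and then $Q^2$. In the same ranges $M(\om)$ is $0$, $(-t,1)Q$ and $Q^2$. Thus $a$ has type $(J,f)$. \eod

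The next Lemma reverses this construction. It is the main step of the classification.

\st{Lemma 3.4}{Let a move be admissible for $f$, and let $P$ be a homogeneous prime of type $(J,f)$. There is a homogeneous prime $P'$ of type $(J,f^*)$ such that
\[
\A/P\subset(\A/P')[t;\sigma]\subset Q_P,\qquad Q_{P'}\subset Q_P ,
\]
where the first inclusion is given by (\ref{move}).}

\pf Write $B=\A/P$ and $Q=Q_P$. By Lemmas 2.3 a) and 3.1 a), there is a unique $y\in Q$ such that
\begin{equation}\label{graph}
M(\om)=(1,y)Q\quad\text{for}\quad f(\al)\le\om<f(\bt)+\iota ,
\end{equation}
and $M(\om)=0$ for smaller $\om$. Since $M(\om)$ is stable under left multiplication by $\F$, $y$ commutes with $\F$. By Lemma 2.3 d), $y$ is an eigenvector of $H$, of row degree $0$ and column degree $\epsilon_\al-\epsilon_\bt$.

{\em Step 1. Exchange relations for $y$.} Take a vector $v$, or a sequence $c$, which represents $(1,y)$. Apply $Y^j_\nu$ to $v$, or (\ref{tilde}) to $c$. In the second case $h_1=-z_j^{-1}a^jc_0=-\chi_ja^j_\al$ for $j\in I_1$. In both cases the result represents the pair
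\[
\big(q^{-\delta_{\al\nu}}a^j_\nu,\ \ \kappa^\iota(q^{-\delta_{\bt\nu}}a^j_\nu\, y-\la\delta_{\bt\nu}\chi_ja^j_\al)\big).
\]
By Lemma 2.2 and (\ref{graph}), $y\ca_\nu=\sigma_\nu^{-1}\ca_\nu y-\kappa^\iota\la\delta_{\bt\nu}\cx$. Iteration gives
\begin{equation}\label{yk}
y^k\ca_\nu=\sigma_\nu^{-k}\ca_\nu y^k-\delta_{\bt\nu}\,\kappa^{k\iota}(q^k-q^{-k})\,\cx\, y^{k-1}\qquad(k\ge1).
\end{equation}

{\em Step 2. The element $y$ is invertible.} By admissibility and Lemma 2.3, $\cx\ne0$. By (\ref{x}), the right ideal $\{u\in Q:\cx u=0\}$ is stable under left multiplication by $\A$, so it is zero. If $y^k=0$, then (\ref{yk}) gives $\cx y^{k-1}=0$, hence $y^{k-1}=0$. Thus $y$ is not nilpotent. By (\ref{yk}), the right ideal of elements annihilated on the left by some power of $y$ is also stable under $\A$. It does not contain $1$, so it is zero, and $y$ is a unit of $Q$.

{\em Step 3. The ideal $P'$.} Put $t=-y^{-1}$ and define $a'$ by (\ref{move}). Then (\ref{yk}) with $k=1$ becomes $t\ca'_\nu=\sigma_\nu\ca'_\nu t$ for all $\nu$. Let $B'\subset Q$ be generated by $\F$ and the entries of $a'$. These entries are eigenvectors of $H$ with the same degrees as the entries of $a$.

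The sum $\sum_kB't^k$ is direct. Indeed, a relation $\sum b_kt^k=0$ splits into relations of fixed degree. In such a relation, conjugation by $t$ multiplies the $k$-th term by $q^{-2k}$ times a constant independent of $k$. These eigenvalues are distinct, so every term vanishes.

Thus $B\subset B'[t;\sigma]\subset Q$. Setting $t=0$ maps $B$ onto $B'$ and $a$ to $a'$. Hence $B'=\A/P'$ for a homogeneous ideal $P'$.

{\em Step 4. The ideal $P'$ is prime, of type $(J,f^*)$.} Let $b,b'\in B'$ be homogeneous, with $bB'b'=0$ and $b'\ne0$. Then $bB'[t;\sigma]b'=0$, so $bBb'Q=0$. By Lemma 2.1, $Bb'Q=Q$, whence $b=0$. For a homogeneous ideal this proves primeness.

A regular element of $B'$ is regular in $B'[t;\sigma]\supset B$. Its right annihilator in $Q$ is therefore zero, and it is a unit of $Q$. So $Q_{P'}\subset Q$, and the type of $P'$ can be computed over $Q$. By Lemma 3.1 b), $M'(\om)=0\oplus Q$ in the range (\ref{graph}), and $M'(\om)=0$ below it. For $\om=f(\bt)+\iota$ it contains a pair $(tu',u')\neq0$. By Lemma 3.1, the type is $(J,f^*)$. \eod

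\section{Homogeneous prime ideals}

\st{Proposition 4.1}{Let $q$ not be a root of unity. The type is a bijection from the set of homogeneous prime ideals of $\A$ onto the set of patterns (\ref{pat}). All these ideals are completely prime.}

\pf We treat together all the algebras obtained from $\A$ by deleting rows and columns, with the same field $\F$. They are factor algebras of $\A$, and Sections 2 and 3 apply to them unchanged. We prove the following for every pair $(J,f)$ which obeys (\ref{low}): {\em if it is a pattern, there is exactly one homogeneous prime of this type, and it is completely prime; otherwise there is none.} We use induction on the number of rows and columns.

{\bf a)} With no rows the algebra is $\F$. Its zero ideal has $f(\ga)=(0;\ga)$, which is the only pattern.

{\bf b)} A row outside $J$ can be deleted without changing the modules (\ref{N}). An empty block $I_s$ forces $d_s=0$ both for types and for patterns, and can be dropped. So let $J$ consist of all rows, and let $I_1\ne\emptyset$. If $d_1=0$ identically, $(J,f)$ is neither a type, by Lemma 2.3 c), nor a pattern. We assume $d_1\ne0$.

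{\bf c)} Suppose that $f(\ga)=(0;\ga)$ for some $\ga$. By Lemma 2.3 b), the primes with this property are those of the algebra without the column $\ga$. Each $L_0(\om)$ is the direct sum of the corresponding module for that algebra and, when $\om\ge(0;\ga)$, of $\epsilon_\ga Q$. So the other values of the type are the same for the two algebras. The patterns correspond in the same way.

{\bf d)} Suppose that $d_1(\ga)=0$ for all $\ga>1$. By Lemma 2.3 c), we may set $a^i_\ga=0$ for $i\in I_1$, $\ga>1$. Let $\A^\circ$ be the algebra without the rows $I_1$. By (\ref{comp}), the factor algebra is the skew polynomial ring over $\A^\circ$ in commuting variables $x_i=a^i_1$, $i\in I_1$, with
\begin{equation}\label{theta}
x_iu=\theta_i(u)x_i\ \ (u\in\A^\circ),\qquad\theta_i|_\F=\tau_i,\qquad\theta_i(a^j_\ga)=q^{\delta_{\ga1}-1}a^j_\ga .
\end{equation}
By Lemma 2.3 d) and induction, each homogeneous prime $P^\circ$ of $\A^\circ$ is stable under the $\theta_i$. It thus generates a homogeneous completely prime ideal which contains no $x_i$.

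Conversely, let $P$ be a homogeneous prime which contains no $x_i$. The $x_i$ are normal, hence regular modulo $P$. By homogeneity, $P$ is generated by $P^\circ=P\cap\A^\circ$. The primes minimal over $P^\circ$ are homogeneous, hence stable under the $\theta_i$, and some product of them lies in $P^\circ$. So one of them lies in $P$, and $P^\circ$ is prime.

It remains to compare the types $f$ and $f^\circ$. The equations of the first block read $\sum_l\zeta_i^l(c_l)_1=0$, where the $\zeta_i=\tau_i^{-1}(z_i)$ are distinct nonzero elements of $\F$. For $d<|I_1|$ they force all $(c_l)_1$ to vanish. For $d=|I_1|$ their solutions are the right multiples of the sequence of coefficients of $\prod_i(u-\zeta_i)$, so $(c_0)_1\ne0$ if and only if $(c_d)_1\ne0$. Therefore
\[
f(1)=(|I_1|,f^\circ(1)),\qquad f(\ga)=(0,f^\circ(\ga))\quad(\ga>1).
\]
The same formulas match the patterns of this case with the patterns for $\A^\circ$.

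{\bf e)} Suppose that neither c) nor d) applies. If $f(\al)<f(\al+1)$ for some $\al$, an inner move is admissible. Otherwise $f$ is nonincreasing, and the cyclic move at the last $\al$ with $d_1(\al)>0$ is admissible. By Lemmas 3.3 and 3.4, the claim for $f^*$ implies the claim for $f$.

After finitely many such steps we reach c) or d). Indeed, the moves preserve $\sum_\ga d(\ga)$, so they stay within a finite set of functions. Our cyclic move increases $\sum_\ga d_1(\ga)^2$, because $d_1(1)\ge d_1(\al)$. An inner move preserves this sum and decreases the number of pairs $\ga<\nu$ with $f(\ga)<f(\nu)$. \eod

Reading this reduction backwards, we start with $\F$ and adjoin a variable $x_i$ for each $i\in J$, and variables $t_1,\dots,t_N$, one for each move. Let $\mu_i$ be the column degree of $x_i$ and $\varrho_l=\epsilon_{\bt_l}-\epsilon_{\al_l}$ that of $t_l$, in the original numbering of the columns. Let $(\,,)$ be the standard scalar product.

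\st{Corollary 4.1}{For every homogeneous prime $P$ we have $\A/P\subset\TT\subset Q_P$, where $\TT$ is a skew Laurent polynomial ring over $\F$ in the $x_i$ and the $t_l$. The $x_i$ act on $\F$ by $\tau_i$ and commute with each other up to powers of $q$. The $t_l$ commute with $\F$, and
\begin{equation}\label{torus}
t_lt_k=q^{(\varrho_l,\varrho_k)}t_kt_l\ \ (l>k),\qquad t_lx_i=\kappa^{-\iota_l}q^{\pm(\varrho_l,\mu_i)}x_it_l ,
\end{equation}
with the upper sign if $x_i$ is adjoined before $t_l$.}

\pf By Lemma 3.4, a new variable $t$ lies in the fraction ring and acts on the earlier variables by $\sigma$. A new variable $x_i$ acts by (\ref{theta}). To extend $\theta_i$ to the earlier variables, rescale each according to its column degree, and multiply $t_l$ in addition by $\kappa^{\iota_l}$. This is an automorphism of the Laurent ring. It restricts to $\theta_i$ by (\ref{move}), since $\tau_i(\chi)=\kappa^{-\iota}\chi$. \eod

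\section{Central elements and the prime spectrum}

We recall the stratification theorem of Goodearl and Letzter (\cite{GL}; see \cite[II.2, II.3]{BG}), which holds for any Noetherian algebra with a rational action of a torus. The largest homogeneous ideal inside a prime ideal is prime. For a homogeneous prime $P$, the regular homogeneous elements of $\A/P$ form an Ore set; let $R_P$ be the localization and $Z_P$ its center. Every ideal of $R_P$ is generated by its intersection with $Z_P$. Localization and contraction identify the {\em stratum} of $P$, that is, the set of primes whose largest homogeneous subideal is $P$, with $\mathrm{Spec}\,Z_P$.

To list all prime ideals it therefore remains to find $Z_P$. Let $\K_J\subset\F$ be the field fixed by the $\tau_i$, $i\in J$. Let $\ev(w)$ be the number of cycles of even length in $w$, and put $|d|=d_1+\dots+d_r$. Call $f$ {\em balanced} if the alternating sum of the $|d(\al)|$ along each of these cycles is zero.

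\st{Proposition 5.1}{If $P$ has type $(J,f)$, then $Z_P$ is a Laurent polynomial ring over $\K_J$ in $e$ homogeneous variables, where
\[
e=\begin{cases}\ev(w),&|J|<n,\\ \ev(w)+1,&|J|=n,\ f\text{ balanced},\\ \ev(w)-1,&|J|=n,\ f\text{ not balanced}.\end{cases}
\]}

\pf The center of $\TT$ is spanned by central elements $gY$, where $g\in\F$ and $Y$ is a monomial. It is thus a Laurent polynomial ring over $\K_J$. The monomials which commute with $\F$ form, up to constants, a lattice $\Gamma$. This lattice is generated by the $t_l$ and, if $|J|=n$, by $X=x_1\cdots x_n$. The exponents of $q$ in the commutation relations define a skew form on $\Gamma$.

If $gY$ is central, $Y$ lies in the radical of this form. Conversely, let $Y$ lie in the radical, and write $x_iY=q^{u_i/n}Yx_i$ with integers $u_i$. If $|J|=n$, then $\sum u_i=0$. Otherwise we achieve this by choosing $u_i$ for $i\notin J$. Then $q^{\sum u_ip_i}Y^n$ is central. So the number of Laurent variables is the rank of the radical.

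Consider first the form on the $t_l$ alone. The computation is the one familiar from \cite{DKP}. For $Y=t_1^{k_1}\cdots t_N^{k_N}$ put
\[
\eta_l=\sum_{j\le l}k_j\varrho_j-\sum_{j>l}k_j\varrho_j,\qquad\text{so that}\qquad\eta_l-\eta_{l-1}=2k_l\varrho_l,\quad\eta_N=-\eta_0 .
\]
By (\ref{torus}), $Y$ commutes with $t_l$ if and only if $(\varrho_l,\eta_l+\eta_{l-1})=0$. This means that $\eta_l=s_l\eta_{l-1}$, where $s_l$ is the transposition $(\al_l\,\bt_l)$; in this case $(\varrho_l,\eta_l)=2k_l$. By (\ref{star}), $w=s_1\cdots s_N$. Hence, over $\mathbb Q$, the map $Y\mapsto\eta_N$ identifies the radical with $\ker(1+w)$; the inverse map recovers the $\eta_l$ by reflections, and the $k_l$ from their differences. This kernel is spanned by the alternating vectors on the cycles of even length. The case $|J|<n$ follows.

Let $|J|=n$. Adding $X$ raises the rank of the radical by one if $X$ commutes with the old radical, and lowers it by one otherwise. Let $Y$ lie in the old radical, and let $l(i)$ be the number of variables $t$ adjoined before $x_i$. By (\ref{torus}),
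\[
YX=q^{-\phi}XY,\qquad\phi=\sum_i(\eta_{l(i)},\mu_i)-2\sum_l\iota_lk_l .
\]
Follow the vector $D=\sum_\al|d(\al)|\epsilon_\al$ while the variables are adjoined. It starts from $0$. Adjoining $x_i$ adds $\mu_i$ to it, and adjoining $t_l$ replaces it by $s_lD-\iota_l\varrho_l$. Its scalar product with the current $\eta_l$ changes by $(\eta_{l(i)},\mu_i)$ and by $-2\iota_lk_l$, respectively. So $\phi=(D,\eta_N)$ at the end, and this vanishes on $\ker(1+w)$ exactly when $f$ is balanced.

Finally we show that $Z_P$ is the center of $\TT$. The ring $Z_P$ is spanned by the central eigenvectors of $H$ in $Q_P$, since every eigenvector has a homogeneous denominator. So it contains the center of $\TT$. A central $gY$ of degree zero contains no $x_i$ and has $\eta_N=0$, so $Y=1$. Therefore a homogeneous central element of $\TT$ has only one term, and is a unit.

Now let $\zeta\in Z_P$ be homogeneous. The ideal $\{u\in\TT:\zeta u\in\TT\}$ is nonzero and homogeneous. Take in it a nonzero element with the fewest terms, and multiply it by a unit so that one term is $1$. The result is central, for otherwise conjugating by a generator and subtracting would shorten it. Its nonzero homogeneous components are units lying in the ideal. Hence $\zeta\in\TT$. \eod

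\section{Application to square matrices and to the $SL(n)$-reduction}

From now on $m=n$.

\st{Proposition 6.1}{Let $q$ not be a root of unity. For a homogeneous prime $P$ the following are equivalent: {\bf a)} $\det a\notin P$; {\bf b)} $a$ is invertible over $Q_P$; {\bf c)} $|d(\al)|=1$ for all $\al$. There are $(n!)^2/(n_1!\cdots n_r!)$ such primes. The spectrum of $\A/(\Delta-1)$ is the disjoint union, over these primes, of the spectra of Laurent polynomial rings over $\K$ in $\ev(w)$ variables.}

\pf Proposition 1.2 shows that a) implies b). If $\det a\in P$, all the brackets (\ref{alt}) vanish in $Q_P$. Were $a$ invertible, we could cancel its factors from the right one by one and get $\mathrm{sgn}(\pi)=0$. So b) implies a).

Next, b) means that $L_0(0;n)=0$, that is, $d(\al)\ne0$ for all $\al$. Since $\sum|d(\al)|=|J|\le n$, this is c). In such a pattern $w$ is arbitrary, and there are $n!/(n_1!\cdots n_r!)$ choices of $d$.

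A prime containing $\Delta-1$ lies in the stratum of one of these $P$. Their patterns are balanced, so $e=\ev(w)+1$. The row degree of a homogeneous central element is a multiple of $(1,\dots,1)$, which is the row degree of $\Delta$. Hence $\Delta$ can be taken as one of the Laurent variables of $Z_P$. \eod

\st{Proposition 6.2}{Let $n\ge2$. The center of $\A$ equals $\K[\Delta]$ if and only if $q$ is not a root of unity.}

\pf Let $q$ not be a root of unity. We find the type of the zero ideal, which is prime by Proposition 1.2. If $f(\al)>f(\al+1)$ for some $\al$, Lemma 3.3 gives an ideal $\Phi(0)\subset0$ of a different type, which is absurd. So $f$ is increasing. Put $m_s=n_s+\dots+n_r$ and $m_{r+1}=0$. By Proposition 6.1, $d(\al)$ is the $s$-th unit vector for $m_{s+1}<\al\le m_s$.

The submatrix with rows $I_s\cup\dots\cup I_r$ and columns $1,\dots,m_s$ has nonzero determinant. By (\ref{alt}) its columns are independent, so $L_k(0;\bt)=0$ for $k<s$ and $\bt\le m_s$. Let $\al>m_s$, so that $d(\al)$ is the $k$-th unit vector for some $k<s$. If $w(\al)\le m_s$, each $(c_0,c_1)\in N_k(1,0;w(\al))$ has $c_1=0$. Then $c_0$ lies in some $L_{k-1}(0,\om)$, contrary to the minimality of $f(\al)$. Thus $w$ preserves each of the intervals $m_{s+1}<\al\le m_s$. It is increasing on each of them, so $w=1$. By Proposition 5.1 and the end of the last proof, $Z_0=\K[\Delta^{\pm1}]$. Its intersection with $\A$ is $\K[\Delta]$.

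Now let $q^N=1$. We work in the division ring of fractions of $\A$. Put $x=a^i_1$ and $u=a^i_\bt a^j_1x^{-1}$, where $j\ne i$ and $\bt>1$. By (\ref{comp}),
\[
xa^i_\bt x^{-1}=qa^i_\bt,\qquad xux^{-1}=qu,\qquad x(a^j_\bt-u)x^{-1}=\xi_{ij}(a^j_\bt-u).
\]
The product $\prod_{l=0}^{N-1}\tau_i^l(\xi_{ij})$ telescopes to $1$. So $x^N$ commutes with all entries of $a$. Therefore $(a^1_1\cdots a^n_1)^N$ is central, and its column degree shows that it is not in $\K[\Delta]$. \eod

In the fully dynamical case we introduce the determinants
\begin{equation}
\Delta_k=U\,[\ca_{k+1},\dots,\ca_n,z\ca_1,\dots,z\ca_k],\qquad k=0,\dots,n-1 .
\end{equation}

\st{Proposition 6.3}{Let $r=1$. Each $\Delta_k$ commutes with $\F$, generates a completely prime ideal, and satisfies
\begin{equation}\label{Dk}
\Delta_k\,a^i_\ga=q^{2k/n-2}\,a^i_\ga\,\Delta_k\ \ (\ga\le k),\qquad\Delta_k\,a^i_\ga=q^{2k/n}\,a^i_\ga\,\Delta_k\ \ (\ga>k).
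\end{equation}
If $q$ is not a root of unity, the normal elements of $\A$ are exactly
\[
g\,\Pi\,\Delta_1^{k_1}\cdots\Delta_{n-1}^{k_{n-1}},\qquad g\in\F,\quad\Pi\in\K[\Delta],\quad k_i\in\N,
\]
and $\A/(\Delta-1)$ becomes simple after inverting $\Delta_1,\dots,\Delta_{n-1}$.}

\pf Adjoin an invertible variable $\zeta$ which commutes with $\F$ and obeys $\zeta a=\kappa a\zeta$. By Lemma 3.2 for the cyclic move with $\al=n$, whose proof holds for any $q$, the columns $z^{-1}\ca_n\zeta^{-1},\ca_1,\dots,\ca_{n-1}$ satisfy (\ref{col}). They define a surjective endomorphism, hence an automorphism, of the Noetherian ring $\A[\zeta^{\pm1}]$. Its inverse $\rho$ fixes $\F$ and $\zeta$ and acts by
\[
\rho:\ (\ca_1,\dots,\ca_n)\mapsto(\ca_2,\dots,\ca_n,z\ca_1\zeta)
\]
(compare the twisted rotation of the quantum Grassmannian \cite{LL}). Thus $\rho^k(\Delta)$ is a constant multiple of $\Delta_k\zeta^k$. It commutes with $\F$, with $\ca_\ga$ for $\ga>k$, and with $\ca_\ga\zeta$ for $\ga\le k$. Since $\zeta\Delta_k=q^{-2}\Delta_k\zeta$, this gives (\ref{Dk}). Complete primeness follows by applying $\rho^k$ to Proposition 1.2.

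Let $q$ not be a root of unity, and let a homogeneous prime $P$ contain no $\Delta_k$. By (\ref{alt}) for $\rho^k(a)$, the $n$ columns entering $\Delta_k$ are independent over $Q_P$. By Remark 2.1, $f(k+1)\ge(1;k+1)$ for all $k$. The only such pattern is $f(\al)=(1;\al)$. The zero ideal also contains no $\Delta_k$, so $P=0$.

Let $u\ne0$ be normal. The ideal $uR_0$ is generated by an element of $Z_0=\K[\Delta^{\pm1}]$, which we take to be a polynomial $\Pi$ with constant term $1$. So $u=\Pi u_0$, where $u_0$ is a unit of $R_0$ and hence homogeneous. It is the lowest component of $u$, so it lies in $\A$, and it is normal. Dividing by the $\Delta_k$ as long as possible, we may assume that $u_0$ lies in none of the ideals $(\Delta_k)$. The primes minimal over $(u_0)$ are homogeneous and nonzero, so each contains some $\Delta_k$. Hence some $u_0v$ is a product of $\Delta_k$'s. By complete primeness these factors can be canceled from $v$ one at a time. So $u_0$ is a unit of $\A$, that is, $u_0\in\F$. The converse follows from (\ref{Dk}).

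The ring $\A/(\Delta-1)$ is a domain, because its associated graded ring is $\A/(\Delta)$. A prime of this ring which contains no $\Delta_k$ lies in the stratum of $0$, and by Proposition 6.1 there is only one such prime. So the localization is a domain with a single prime ideal, and is simple. \eod

\section*{Appendix. The number of patterns}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $S(m,k)$ denote the Stirling numbers of the second kind.

\st{Proposition A}{If $q$ is not a root of unity, the number of homogeneous prime ideals of $\A$ is
\begin{equation}\label{count}
\sum_{k=1}^m(-1)^{m-k}\,k!\,S(m,k)\prod_{s=1}^r\ \sum_{j=0}^{n_s}\binom{n_s}{j}\binom{j+k-1}{j}.
\end{equation}
For $r=1$ it equals $\sum_{j=0}^n\binom nj\big((j+1)^m-j^m\big)$.}

\pf Fix $J$ and put $j_s=|J\cap I_s|$. Apply inclusion and exclusion to the indices $\al$ with $d(\al)=0$ and $w(\al)<\al$. To prescribe $m-k$ such indices, together with their values $w(\al)$, is to place $m-k$ nonattacking rooks strictly below the diagonal. This can be done in $S(m,k)$ ways. There remain $k!$ choices of $w$ and $\prod_s\binom{j_s+k-1}{j_s}$ choices of $d$. Summing over $J$ gives (\ref{count}).

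For the last claim put $x^{(k)}=x(x+1)\cdots(x+k-1)$, and use the identities $k!\binom{j+k-1}{j}=(j+1)^{(k)}-j^{(k)}$ and $\sum_k(-1)^{m-k}S(m,k)\,x^{(k)}=x^m$. \eod

\rem{Remark} For $r=n$ the product in (\ref{count}) is $(k+1)^n$, and we recover Cauchon's number \cite{C} for ordinary quantum matrices. It is $14$ for $2\times2$ and $230$ for $3\times3$ matrices. The corresponding fully dynamical algebras have $12$ and $116$ homogeneous primes.

\begin{thebibliography}{00}

\bibitem{I} A.P. Isaev, J. Phys. A {\bf 29} (1996) 6903.

\bibitem{H} L.K. Hadjiivanov, A.P. Isaev, O.V. Ogievetsky, P.N. Pyatov and I.T. Todorov, {\em Hecke algebraic properties of dynamical $R$-matrices. Application to related quantum matrix algebras}, J. Math. Phys. {\bf 40} (1999) 427, {\tt q-alg/9712026}.

\bibitem{F} P. Furlan, L.K. Hadjiivanov, A.P. Isaev, O.V. Ogievetsky, P.N. Pyatov and I.T. Todorov, {\em Quantum matrix algebra for the $SU(n)$ WZNW model}, {\tt hep-th/0003210}.

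\bibitem{FH} P. Furlan and L. Hadjiivanov, {\em Quantum $\widehat{su}(n)_k$ monodromy matrices}, {\tt arXiv:1111.2037}.

\bibitem{FHT} P. Furlan, L. Hadjiivanov and I. Todorov, {\em Canonical approach to the WZNW model}, {\tt arXiv:1410.7228}.

\bibitem{KN} E. Koelink and Y. van Norden, {\em The dynamical $U(n)$ quantum group}, {\tt math/0508168}.

\bibitem{HL} T.J. Hodges and T. Levasseur, J. Algebra {\bf 168} (1994) 455.

\bibitem{J} A. Joseph, {\em Quantum Groups and Their Primitive Ideals}, Springer, Berlin, 1995.

\bibitem{C} G. Cauchon, J. Algebra {\bf 260} (2003) 476; J. Algebra {\bf 260} (2003) 519.

\bibitem{BCL} J. Bell, K. Casteels and S. Launois, J. Combin. Theory A {\bf 119} (2012) 83.

\bibitem{BEGW} J. Buhler, D. Eisenbud, R. Graham and C. Wright, Amer. Math. Monthly {\bf 101} (1994) 507.

\bibitem{KLS} A. Knutson, T. Lam and D.E. Speyer, {\em Positroid varieties: juggling and geometry}, Compositio Math. {\bf 149} (2013) 1710.

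\bibitem{P} A. Postnikov, {\em Total positivity, Grassmannians, and networks}, {\tt math/0609764}.

\bibitem{L} T. Lam, {\em Totally nonnegative Grassmannian and Grassmann polytopes}, {\tt arXiv:1506.00603}.

\bibitem{BG} K.A. Brown and K.R. Goodearl, {\em Lectures on Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.

\bibitem{GLn} K.R. Goodearl and T.H. Lenagan, {\em Quantum determinantal ideals}, Duke Math. J. {\bf 103} (2000) 165.

\bibitem{GL} K.R. Goodearl and E.S. Letzter, Trans. Amer. Math. Soc. {\bf 352} (2000) 1381.

\bibitem{DKP} C. De Concini, V.G. Kac and C. Procesi, {\em Some quantum analogues of solvable Lie groups}, {\bf in:} Geometry and Analysis (Bombay, 1992), Tata Institute, Bombay, 1995, pp. 41--65.

\bibitem{LL} S. Launois and T.H. Lenagan, {\em Twisting the quantum Grassmannian}, Proc. Amer. Math. Soc. {\bf 139} (2011) 99.

\end{thebibliography}
\end{document}
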